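\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\gm}{gm}
\DeclareMathOperator{\sd}{sd}

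\begin{document}

\title[Stability of Spectral Symmetry]{The Stability of Spectral Symmetry of Symmetric Tensors and Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 15A18, 05C65; Secondary 15A60, 15A69, 05C15}
\keywords{Symmetric tensor, hypergraph, spectral symmetry, coloring, stability}

\begin{abstract}
Let $\A$ be a symmetric tensor of order $m$ with spectral radius $\rho$. When $\A$ is nonnegative and weakly irreducible, a theorem of Fan, Huang, Bao, Zhuan-Sun and Li says that $\rho e^{2\pi\ii/\ell}$ is an eigenvalue exactly when $\A$ is $(m,\ell)$-colorable. We show that every eigenvalue of every complex symmetric tensor comes from a coloring: it is a value of the form $\A x^m$ at a point of the unit ball whose phases are $m$-th roots of unity. For nonnegative $\A$, let $\rho-\delta$ be the largest spectral radius of an $(m,\ell)$-colorable part of $\A$. We prove that the smallest diagonal perturbation making $\rho e^{2\pi\ii/\ell}$ an eigenvalue has norm between $\min\{1,1-\cos\frac{2\pi}{m}\}\,\delta$ and $2\delta$. The first constant is always optimal, and the second is optimal for even $\ell$. The distance from $\rho e^{2\pi\ii/\ell}$ to the spectrum satisfies the same sharp lower bound, and a linear upper bound whose constant depends on $m$ and on either the dimension or a spectral gap. Inequalities of Trevisan and of Alon and Sudakov are extended to the complex eigenvalues of hypergraphs.
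\end{abstract}

\maketitle

\section{Introduction}

By a \emph{tensor} of order $m\ge2$ and dimension $n$ we mean an array $\A=(a_{i_1\ldots i_m})$ of complex numbers indexed by $[n]^m$. It is \emph{symmetric} if permuting the indices never changes an entry. We write $\Spec(\A)$ for its spectrum and $\rho(\A)$ for its spectral radius, and we put $\omega=e^{2\pi\ii/m}$.

A connected graph has $-\rho$ as an eigenvalue exactly when it is bipartite, and this fact is stable. The signs of an eigenvector of the least eigenvalue $\lambda_{\min}$ select a bipartite subgraph with spectral radius at least $|\lambda_{\min}|$; see for example \cite{Ni07}. Desai and Rao \cite{DR}, Alon and Sudakov \cite{AS} and Trevisan \cite{Tr} gave quantitative relations between least eigenvalues and the distance from bipartiteness. Analogues for magnetic and rotated Laplacian matrices appear in \cite{LLPP,VZ}.

For tensors the exact statement is due to Fan, Huang, Bao, Zhuan-Sun and Li \cite{FHB}, who introduced the following notions.

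\begin{definition}[\cite{FHB}]
Let $\ell\ge2$. A tensor $\A$ is \emph{spectral $\ell$-symmetric} if $\Spec(\A)=e^{2\pi\ii/\ell}\Spec(\A)$. For $\ell\mid m$, it is \emph{$(m,\ell)$-colorable} if some map $\phi:[n]\to\ZZ_m$ satisfies $\phi(i_1)+\cdots+\phi(i_m)=m/\ell$ whenever $a_{i_1\ldots i_m}\neq0$.
\end{definition}

They proved that a symmetric weakly irreducible nonnegative tensor is spectral $\ell$-symmetric if and only if it is $(m,\ell)$-colorable. The case $\ell=2$ is due to Nikiforov \cite{Ni}. Later work determined the eigenvectors \cite{FBH} and, for hypergraphs, the multiplicities \cite{Fan,Zh} of the eigenvalues of modulus $\rho(\A)$. These results rest on the equality case of the Perron--Frobenius theorem, and they say nothing about an eigenvalue which is only close to $\rho(\A)e^{2\pi\ii/\ell}$. The quantitative results that we know of concern the least $H$-eigenvalue for even $m$, where one can again use the signs of a real eigenvector \cite{FWW,Ni14}. But $H$-eigenvalues cannot detect $\ell\ge3$, and for $4\mid m$ they do not detect $\ell=2$ either \cite{Ni}. Is the theorem of \cite{FHB} stable?

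To make the question precise, call any map $\phi:[n]\to\ZZ_m$ a \emph{coloring}. For $j\in\ZZ_m$ let $\A_{\phi,j}$ be obtained from $\A$ by keeping the entries with $\phi(i_1)+\cdots+\phi(i_m)=j$ and replacing all others by zero. For a diagonal tensor $\D$ with diagonal entries $d_i\in\CC$, put $\|\D\|=\max_i|d_i|$.

\begin{definition}\label{def}
Let $\A$ be nonnegative, let $\ell\ge2$ divide $m$, and let $\zeta=e^{2\pi\ii/\ell}$. Define
\begin{align*}
\delta_\ell(\A)&=\rho(\A)-\max_\phi\rho(\A_{\phi,m/\ell}),\\
\sigma_\ell(\A)&=\inf\{\|\D\|:\ \D\text{ diagonal},\ \rho(\A)\zeta\in\Spec(\A+\D)\},\\
\dist_\ell(\A)&=\min\{|\lambda-\rho(\A)\zeta|:\ \lambda\in\Spec(\A)\}.
\end{align*}
\end{definition}

For a hypergraph, $\delta_\ell$ is the least loss of spectral radius in passing to an $(m,\ell)$-colorable sub-hypergraph. The number $\sigma_\ell$ is the backward error of $\rho(\A)\zeta$ as an eigenvalue. Scalar perturbations show that $\sigma_\ell\le\dist_\ell$, and for real symmetric matrices the two are equal.

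Our first result (Theorem \ref{rep}) needs neither nonnegativity nor irreducibility, and it covers the whole spectrum. Every eigenvalue of a complex symmetric tensor has the form
\begin{equation}\label{eq:rep}
\lambda=\sum_{j\in\ZZ_m}\omega^j\,\A_{\phi,j}r^m
\end{equation}
for a coloring $\phi$ and a nonnegative vector $r$ with $\sum_i r_i^m\le1$. The passage from spectral symmetry to colorability in \cite{FHB} is the case $\A\ge0$, $|\lambda|=\rho(\A)$.

Our second result (Theorem \ref{main}) is that every symmetric nonnegative tensor, of any dimension, satisfies
\begin{equation}\label{eq:main}
\kappa_m\,\delta_\ell(\A)\le\sigma_\ell(\A)\le2\,\delta_\ell(\A),
\qquad \kappa_m:=\min\Big\{1,\,1-\cos\frac{2\pi}{m}\Big\}.
\end{equation}
In particular, an eigenvalue within $\varepsilon$ of $\rho(\A)\zeta$ forces an $(m,\ell)$-colorable part with spectral radius at least $\rho(\A)-\varepsilon/\kappa_m$. The constant $\kappa_m$ in this statement is optimal for all $m$ and $\ell$.

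We then show that a nearly colorable tensor itself has an eigenvalue near $\rho(\A)\zeta$, that is, $\dist_\ell\le C\delta_\ell$. Here $C$ may be taken to depend only on $m$ and $n$ (Theorem \ref{harnack}), or only on $m$ and the spectral gap of the random walk on $\A$ (Theorem \ref{gap}). We do not know whether it may be taken to depend on $m$ alone. Finally we give applications to hypergraphs.

\section{Preliminaries}

\subsection{Notions}
For $e=(i_1,\ldots,i_m)\in[n]^m$ and $x\in\CC^n$ write $a_e=a_{i_1\ldots i_m}$, $x_e=(x_{i_1},\ldots,x_{i_m})$ and $x^e=x_{i_1}\cdots x_{i_m}$. Products, powers and absolute values of vectors are taken entrywise, and fractional powers are principal values. The Euclidean norm is $|x|_2$. Put
\[
\A x^m=\sum_e a_ex^e,\qquad N(x)=\sum_i x_i^m,\qquad \|x\|=\Big(\sum_i|x_i|^m\Big)^{1/m},
\]
and $(\A x^{m-1})_i=\sum_{i_2,\ldots,i_m}a_{ii_2\ldots i_m}x_{i_2}\cdots x_{i_m}$. The identity tensor is denoted by $\I$.

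A number $\lambda$ is an \emph{eigenvalue} of $\A$ if $(\A x^{m-1})_i=\lambda x_i^{m-1}$ for all $i$ and some $x\ne0$. It is an \emph{$H$-eigenvalue} if $x$ can be chosen real. The eigenvalues are the roots of the characteristic polynomial, which is monic of degree $n(m-1)^{n-1}$ and whose coefficients are polynomials in the entries \cite{Qi05,HHLQ}. If $\A$ is symmetric, then $\lambda$ is an eigenvalue exactly when the form $\A x^m-\lambda N(x)$ has a nonzero critical point.

The \emph{adjacency tensor} of an $m$-uniform hypergraph $G$ on $[n]$ has $a_e=1/(m-1)!$ if the indices of $e$ form an edge, and $a_e=0$ otherwise \cite{CD}. All spectral notions for $G$ refer to this tensor.

We shall work with the set
\[
\Sigma=\{\xi\in\CC^n:\ \xi_i^m\ge0\text{ for all }i,\ N(\xi)=1\}.
\]
Its points are the vectors $\xi_i=\omega^{\phi(i)}r_i$ with $\phi$ a coloring, $r\ge0$ and $\|r\|=1$. At such a point $\A\xi^m$ equals the right side of \eqref{eq:rep}. This set is familiar from Pham's work on Fermat hypersurfaces; see \cite[\S9]{Mi}. It is the join of $n$ sets of $m$ points each, so it is $(n-2)$-connected \cite[\S4.4]{Ma}. In particular, $\Sigma$ is simply connected for $n\ge3$.

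\subsection{Perron--Frobenius theorem for symmetric tensors}
A symmetric tensor is \emph{weakly irreducible} if the graph joining any two indices that occur together in a nonzero entry is connected.

\begin{theorem}\label{PF}
Let $\A$ be symmetric and nonnegative.
\begin{enumerate}
\item {\rm(\cite{Qi13})} $\rho(\A)=\max\{\A r^m:\ r\ge0,\ \|r\|=1\}$.
\item {\rm(\cite{FGH})} If $\A$ is weakly irreducible, then $\rho(\A)$ has a unique positive eigenvector $p$ with $\|p\|=1$, called the Perron vector.
\item {\rm(\cite{YY})} If $\A$ is weakly irreducible, $0\le\B\le\A$ and $\rho(\B)=\rho(\A)$, then $\B=\A$.
\end{enumerate}
\end{theorem}

By (3), a symmetric weakly irreducible nonnegative tensor has $\delta_\ell=0$ if and only if it is $(m,\ell)$-colorable.

\subsection{Inequalities for means}
For $u\in\RR^m$ let $\av(u)$ be the arithmetic mean, and let
\[
\var(u)=\min_{c\in\RR}\av\big((u-c)^2\big)=\frac1{2m^2}\sum_{s,t}(u_s-u_t)^2 .
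\]
For $z\in\CC^m$ with $\re z\ge0$ let $\gm(z)=\prod_t z_t^{1/m}$. If $u\ge0$, then $\av(u)\ge\gm(u)$ gives
\begin{equation}\label{eq:amgm}
\var(u)\le\av\big((u-\gm(u))^2\big)\le\av(u^2)-\gm(u)^2=:\Delta(u).
\end{equation}

\begin{lemma}\label{gm}
Let $z_t=|z_t|e^{\ii\theta_t}$ with $|\theta_t|\le\pi/2$ for $t\in[m]$. Then
\[
(\re\gm(z))^2\ge\gm(\re z)^2\,(1+\var(\theta)).
\]
\end{lemma}

\begin{proof}
We may assume that all $\re z_t>0$. The function $\log\cos t+t^2/2$ is concave on $(-\pi/2,\pi/2)$. So Jensen's inequality gives $\cos^2(\av(\theta))\ge\gm(\cos\theta)^2e^{\var(\theta)}$. Multiply by $\gm(|z|)^2$.
\end{proof}

\section{Eigenvalues and colorings of symmetric tensors}

The phases of an eigenvector need not be close to $m$-th roots of unity, so we do not round them. Instead we pass a holomorphic disc through the eigenvector, chosen so that its boundary points are scalar multiples of points of $\Sigma$.

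\begin{theorem}\label{rep}
Let $\A$ be a complex symmetric tensor of order $m$ and dimension $n$, and let $\lambda$ be an eigenvalue of $\A$. Then there are a coloring $\phi$ and a vector $r\ge0$ with $\|r\|\le1$ such that
\[
\lambda=\sum_{j\in\ZZ_m}\omega^j\,\A_{\phi,j}r^m .
\]
If $n\ge3$, one can take $\|r\|=1$; that is, $\lambda=\A\xi^m$ for some $\xi\in\Sigma$.
\end{theorem}

\begin{proof}
Padding $\A$ and an eigenvector with zeros preserves the eigenvalue. So it suffices to prove the last assertion. Let $n\ge3$, let $g(y)=\A y^m-\lambda N(y)$, and suppose that $g$ has no zero on $\Sigma$. Then it has none on the cone $\Sigma^*=\{t\xi:t>0,\ \xi\in\Sigma\}$, which is simply connected.

Let $x$ be an eigenvector for $\lambda$. Then $\nabla g(x)=0$, and $g(x)=0$ by Euler's identity. Write $x_i^m=w_i|x_i|^m$ with $|w_i|=1$, and define
\[
X_i(z)=x_i\,(1+\bar w_iz)^{2/m},\qquad |z|\le1 .
\]
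The map $X$ is continuous on the closed unit disc and holomorphic inside, with $X(0)=x$. Hence $g(X(z))$ vanishes to order at least two at $0$. So $\psi(z)=g(X(z))/z$ is continuous on the closed disc and holomorphic inside, and $\psi(0)=0$.

Consider the closed curve $\xi(t)=e^{-\ii t}X(e^{\ii mt})$, $0\le t\le2\pi$. Since $\bar s(1+s)^2=|1+s|^2$ for $|s|=1$, we have
\[
\xi_i(t)^m=|x_i|^m\,|1+\bar w_ie^{\ii mt}|^2\ge0,
\qquad g(\xi(t))=\psi(e^{\ii mt}).
\]
If $\xi(t)=0$ for some $t$, then all $w_i$ with $x_i\ne0$ are equal. A scalar multiple of $x$ then lies in $\Sigma$, which is impossible as $g(x)=0$. So the curve lies in $\Sigma^*$, and $\psi$ has no zero on the unit circle.

The curve is contractible in $\Sigma^*$, so $g(\xi(t))$ has winding number $0$ about the origin. By the argument principle, this winding number is $m$ times the number of zeros of $\psi$ in the disc. This contradicts $\psi(0)=0$.
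\end{proof}

\begin{remark}
For $m=2$ the last assertion follows from Brickman's convexity theorem \cite{Br}. It fails for $n=2$: the matrix of the form $(x_1+\ii x_2)^2$ has the eigenvalue $0$, while the form has modulus $1$ on $\Sigma$.
\end{remark}

\begin{remark}
Let $\A\neq0$ be symmetric, nonnegative, weakly irreducible and spectral $\ell$-symmetric. Theorem \ref{rep} gives $\rho(\A)e^{2\pi\ii/\ell}=\sum_j\omega^jt_j$, where $t_j=\A_{\phi,j}r^m\ge0$ and $\sum_jt_j\le\rho(\A)$. This forces $\ell\mid m$ and $t_{m/\ell}=\rho(\A)$. So $\A=\A_{\phi,m/\ell}$ by Theorem \ref{PF}, and we recover the coloring found in \cite{FHB}.
\end{remark}

From now on, unless stated otherwise, $\A$ is symmetric and nonnegative, $\ell\ge2$ divides $m$, and
\[
k=m/\ell,\qquad \zeta=\omega^k,\qquad \rho=\rho(\A),\qquad \delta=\delta_\ell(\A).
\]

\begin{coro}\label{lower}
If $\D$ is diagonal and $\lambda$ is an eigenvalue of $\A+\D$, then
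\begin{equation}\label{eq:lower}
\rho-\re(\bar\zeta\lambda)\ge\kappa_m\delta-\|\D\|.
\end{equation}
If $\D=0$, then also
\begin{equation}\label{eq:sector}
|\lambda-\rho\zeta|\le\frac m2\big(\rho-\re(\bar\zeta\lambda)\big).
\end{equation}
\end{coro}

\begin{proof}
Apply Theorem \ref{rep} to $\A+\D$. Put $t_j=\A_{\phi,j}r^m$ and $t_*=\rho-\sum_jt_j$. Then
\[
\rho-\bar\zeta\lambda=t_*+\sum_{j\ne k}(1-\omega^{j-k})t_j-\bar\zeta\sum_id_ir_i^m .
\]
By Theorem \ref{PF}(1), the numbers $t_*$ and $t_j$ are nonnegative, and $t_*+\sum_{j\ne k}t_j=\rho-t_k\ge\delta$. Each of their coefficients has real part at least $\kappa_m$, which gives \eqref{eq:lower}. Each coefficient $c$ also satisfies $\re c\ge|c|\sin(\pi/m)\ge2|c|/m$, which gives \eqref{eq:sector}.
\end{proof}

\section{Stability of spectral symmetry}\label{sec:stab}

We now go from colorings to eigenvalues. Complex eigenvalues are not given by a Rayleigh principle, so we use a linking argument of the kind that is standard in critical point theory \cite{Ra}.

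Fix a coloring $\phi$ and a vector $v\ge0$ with $\|v\|=1$ such that $\B=(b_e):=\A_{\phi,k}$ satisfies $\B v^m=\rho-\delta$. Put
\[
\Cc=\sum_{j\ne k}\omega^{j-k}\A_{\phi,j},\qquad \F=\rho\I-\B-\Cc,\qquad F(x)=\F x^m .
\]
Then $|\Cc|=\A-\B$ entrywise. The substitution $x_i\mapsto\omega^{\phi(i)}x_i$ fixes every $x_i^m$, and it turns $\rho N(x)-\bar\zeta\A x^m$ into $F(x)$. Hence, for every diagonal $\D$,
\begin{equation}\label{eq:gauge}
\mu\in\Spec(\F-\D)\iff\zeta(\rho-\mu)\in\Spec(\A+\zeta\D).
\end{equation}
Let $\Omega\subset\CC$ be the closed sector $|\arg z|\le\pi/m$, including $0$. Define
\begin{align*}
K&=\{x\in\Omega^n:\ \re(x_i^{m/2})=v_i^{m/2}\text{ for all }i\},\\
\Gamma&=\{\xi\in\Sigma:\ \xi_i\in\RR_{\ge0}\cup\omega\RR_{\ge0}\text{ for all }i\},\\
Z&=\{x\in\CC^n:\ x_i^m\le0\text{ for all }i\}.
\end{align*}

\begin{lemma}\label{onK}
Let $x\in K$, and let $\theta_i=\arg(x_i^{m/2})$, with $\theta_i=0$ if $x_i=0$. Then $\|x\|\ge1$ and
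\[
\re F(x)\le2\delta-U-2V,
\]
where $U=\rho\|x\|^m-\A|x|^m\ge0$ and $V=\sum_eb_ev^e\var(\theta_e)\ge0$.
\end{lemma}

\begin{proof}
Put $y=x^{m/2}$. We use the identity $|w^2|+\re(w^2)=2(\re w)^2$ twice. Taking $w=y_i$ and summing gives $\|x\|^m+\re N(x)=2$, and so $\|x\|\ge1$. Taking $w=\gm(y_e)$, for which $w^2=x^e$, and using Lemma \ref{gm}, we get
\[
\B|x|^m+\re(\B x^m)\ge2\B v^m+2V=2(\rho-\delta)+2V .
\]
Since $|\Cc x^m|\le\A|x|^m-\B|x|^m$, it follows that
\[
\re F(x)\le\rho(2-\|x\|^m)+\A|x|^m-\B|x|^m-\re(\B x^m)\le2\delta-U-2V .
\]
Finally $U\ge0$ by Theorem \ref{PF}(1).
\end{proof}

\begin{lemma}\label{link}
Let $H:\Gamma\times[0,1]\to\CC^n\setminus Z$ be continuous with $H(\xi,0)=\xi$. Then for some $\xi\in\Gamma$ a positive multiple of $H(\xi,1)$ lies in $K$.
\end{lemma}

\begin{proof}
Define $q:\CC\to\RR$ by $q(z)=\re(z^{m/2})$ on $\Omega$ and $q(z)=-\dist(z,\Omega)^{m/2}$ outside $\Omega$. This function is continuous and positively homogeneous of degree $m/2$. It vanishes only on the boundary of $\Omega$, where $z^m\le0$. Applying it entrywise, we obtain a continuous map
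\[
Q:\CC^n\setminus Z\to S^{n-1},\qquad Q(x)=q(x)/|q(x)|_2 .
\]
As $q$ maps $\RR_{\ge0}\cup\omega\RR_{\ge0}$ homeomorphically onto $\RR$, the restriction of $Q$ to $\Gamma$ is a homeomorphism onto $S^{n-1}$. The map $Q(H(\cdot,1))$ is homotopic to it, and is therefore surjective. So some $x=H(\xi,1)$ has $q(x)=cv^{m/2}$ with $c>0$. Since $q<0$ outside $\Omega$, we have $x\in\Omega^n$, and $c^{-2/m}x\in K$.
\end{proof}

\begin{theorem}\label{main}
Let $\A$ be a symmetric nonnegative tensor of order $m$, and let $\ell\ge2$ divide $m$. Then
\[
\kappa_m\delta_\ell(\A)\le\sigma_\ell(\A)\le2\delta_\ell(\A)
\qquad\text{and}\qquad
\kappa_m\delta_\ell(\A)\le\dist_\ell(\A).
\]
More precisely, some diagonal $\D$ with $\|\D\|\le2\delta_\ell(\A)$ has $\rho\zeta\in\Spec(\A+\D)$. Even among weakly irreducible tensors, $\kappa_m$ is optimal in both places for all $m$ and $\ell$, and the constant $2$ is optimal whenever $\ell$ is even.
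\end{theorem}

\begin{proof}
The lower bounds follow from \eqref{eq:lower}, and optimality is shown in Example \ref{sharp}. For the upper bound consider
\[
R(x)=\frac{\re F(x)}{\|x\|^m}.
\]
This is a real $C^2$ function on $\CC^n\setminus\{0\}$ which is invariant under positive scaling. Since $|(\B+\Cc)x^m|\le\rho\|x\|^m$, we have $R\ge0$ on $\Gamma$ and $R\le0$ on $Z\setminus\{0\}$. By Lemma \ref{onK}, $R\le2\delta$ on $K$.

Suppose that $R$ has no critical value in $[0,2\delta]$. Move $\Gamma$ by the ascending Euclidean gradient flow of $R$. The flow preserves $|x|_2$, so it exists for all time and stays in a compact spherical shell. On the part of this shell where $0\le R\le2\delta$, the gradient is bounded away from zero. Hence $R>0$ on the image of $\Gamma$ at every positive time, and $R>2\delta$ on it after some finite time. As $\Gamma\cap Z=\emptyset$, the whole deformation avoids $Z$. This contradicts Lemma \ref{link}.

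So $R$ has a critical point $x$ with $s=R(x)\in[0,2\delta]$. The derivatives $\partial/\partial x_i$ of $\re F-s\|\cdot\|^m$ vanish at $x$, which means that
\[
(\F x^{m-1})_i=s\,|x_i|^{m-2}\bar x_i,\qquad i\in[n].
\]
Put $d_i=s|x_i|^m/x_i^m$ if $x_i\neq0$, and $d_i=0$ otherwise. The right side is then $d_ix_i^{m-1}$. So the diagonal tensor $\D_0$ with these entries satisfies
\begin{equation}\label{eq:D0}
0\in\Spec(\F-\D_0),\qquad \|\D_0\|\le2\delta .
\end{equation}
By \eqref{eq:gauge} we may take $\D=\zeta\D_0$.
\end{proof}

\begin{example}\label{sharp}
Put $\alpha=k/m$. Let $T$ be a polynomial of degree at most $m$ with nonnegative coefficients. Let $\A_T$ be the symmetric tensor of dimension $2$ given by
\[
\A_Tx^m=u_1^m\,T(u_2/u_1),\qquad x_1=(1-\alpha)^{1/m}u_1,\quad x_2=\alpha^{1/m}u_2 .
\]
In the variable $z=u_2/u_1$, the quotient $\A_Tx^m/N(x)$ is
\[
R_T(z)=\frac{T(z)}{1-\alpha+\alpha z^m}.
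\]
The spectral radius of $\A_T$ is the maximum of $R_T$ on $[0,\infty]$. The value of $R_T$ at a critical point where the denominator is nonzero is an eigenvalue. For $T=z^k$ the maximum is $1$, attained only at $z=1$, and both $1$ and $\omega$ are nondegenerate critical points.

Take $T=z^k+\tau T_1$ with $T_1(1)=1$, and let $\tau\downarrow0$. Then $\A_T$ is weakly irreducible and $\rho=1+\tau+o(\tau)$. Under a coloring with $\phi(2)-\phi(1)=t$, the entries belonging to $z^j$ have color sum $jt$. So $z^k$ is kept in $(\A_T)_{\phi,k}$ exactly when $t\equiv1\pmod\ell$. In (a) and (b) below, no such $t$ keeps a term of $T_1$, and any other $t$ leaves a tensor of spectral radius $O(\tau)$. Hence $\delta=\tau+o(\tau)$ in both cases.

(a) Let $T_1=(z^{k-1}+z^{k+1})/2$. By the implicit function theorem there is a critical point near $\omega$. It gives the eigenvalue $\zeta(1+\tau\cos\frac{2\pi}m)+O(\tau^2)$. Thus $\sigma_\ell\le\dist_\ell\le(1-\cos\frac{2\pi}m+o(1))\delta$.

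(b) Let $\ell$ be even and $T_1=z^{k+m/2}$. If $t\equiv1\pmod\ell$, then $t$ is odd, and the maximum of $\re(\bar\zeta R_T(\omega^tz))$ over $z\in[0,\infty]$ is $1-\tau+o(\tau)$. For the other $t$ it is at most $1-\kappa_m+O(\tau)$. By Theorem \ref{rep}, every eigenvalue $\lambda$ of $\A_T+\D$ therefore has $\re(\bar\zeta\lambda)\le1-\tau+o(\tau)+\|\D\|$. Thus $\sigma_\ell\ge(2-o(1))\delta$.

(c) Consider the tensor of dimension $3$ whose form is that of $\A_{z^k}$ plus $2x_3^m+\tau x_2x_3^{m-1}$. It is weakly irreducible, and the term $x_3^m$ has color sum $0$ under every coloring. As $\tau\downarrow0$ we have $\rho\to2$ and $\delta\to1$, while some eigenvalue tends to $\zeta$. Thus $\sigma_\ell\le\dist_\ell\le(1+o(1))\delta$.

Together, (a) and (c) show that $\kappa_m$ is optimal.
\end{example}

\begin{example}
The symmetry of $\A$ cannot be dropped. Let $a_{i,i+1,\ldots,i+1}=1$ for $i\in\ZZ_n$, with all other entries zero, and suppose $\ell\nmid n$. The eigenvalues are the $n$-th roots of unity, so $\dist_\ell\le\pi/n$. The tensor is not $(m,\ell)$-colorable, and deleting any of its nonzero entries leaves only the eigenvalue $0$. So $\delta_\ell=1$.
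\end{example}

\section{Eigenvalues of nearly colorable tensors and hypergraphs}

A small backward error does not by itself give a nearby eigenvalue, since a perturbation of size $\varepsilon$ can move an $M$-fold root of a polynomial by about $\varepsilon^{1/M}$. We show that $\dist_\ell$ is nevertheless bounded linearly in $\delta_\ell$. We keep the notation of Section \ref{sec:stab}.

\begin{theorem}\label{harnack}
Let $\A$ be a symmetric nonnegative tensor of order $m$ and dimension $n$, and let $\ell\ge2$ divide $m$. Then
\[
\dist_\ell(\A)\le12\,n(m-1)^{n-1}\,\delta_\ell(\A).
\]
If $\ell=2$ and $m\equiv2\pmod4$, then $\A$ has an $H$-eigenvalue within $2\delta_2(\A)$ of $-\rho$.
\end{theorem}

\begin{proof}
For the first assertion we may assume $\delta>0$, by Theorem \ref{main}. Let $M=n(m-1)^{n-1}$, and let $\mu_1(z),\ldots,\mu_M(z)$ be the eigenvalues of $\F-z\D_0$, with $\D_0$ as in \eqref{eq:D0}. By \eqref{eq:gauge} and \eqref{eq:lower}, $\re\mu_j(z)\ge-2\delta|z|$. So for $|z|<2$ every term of
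\[
\psi(z)=\sum_{j=1}^M\frac1{4\delta+\mu_j(z)}
\]
has positive real part. Up to sign, $\psi(z)$ is the logarithmic derivative of the characteristic polynomial of $\F-z\D_0$ at $-4\delta$. Hence $\psi$ is holomorphic for $|z|<2$.

By \eqref{eq:D0} we have $\re\psi(1)\ge1/(4\delta)$. Harnack's inequality then gives $\re\psi(0)\ge1/(12\delta)$. So for some $j$,
\[
|\mu_j(0)|\le|4\delta+\mu_j(0)|\le12M\delta ,
\]
and \eqref{eq:gauge} gives the first assertion.

For the second we use the usual change of signs, as in \cite{FWW}. Here $k$ is odd, so the vector $x_i=(-1)^{\phi(i)}v_i$ satisfies
\[
\A x^m\le\A v^m-2\B v^m\le-\rho+2\delta .
\]
The minimum of $\A x^m$ over real $x$ with $N(x)=1$ is an $H$-eigenvalue, and it is at least $-\rho$.
\end{proof}

Next we replace the dimension by a spectral gap. Let $\A$ be weakly irreducible with $n\ge2$ and Perron vector $p$. Choose a random tuple $e\in[n]^m$ with probability $a_ep^e/\rho$, and let $\EE$ denote the expectation. Each index of $e$ has distribution $\nu_i=p_i^m$. Any two positions of $e$ have joint distribution $\nu_iP_{ij}$, where
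\[
P_{ij}=\frac{p_j}{\rho\,p_i^{m-1}}\sum_{i_3,\ldots,i_m}a_{iji_3\ldots i_m}p_{i_3}\cdots p_{i_m}.
\]
The matrix $P$ is stochastic, irreducible and reversible with respect to $\nu$. Let $1-\gamma$ be its second largest eigenvalue, so that $\gamma>0$. For a regular hypergraph, $P$ is the simple random walk.

For $u\in\RR^n$ let $\nu(u)$, $\|u\|_\nu$ and $\sd(u)$ be its mean, $L^2$ norm and standard deviation with respect to $\nu$. The variational characterization of $\gamma$ gives
\begin{equation}\label{eq:poin}
\EE\var(u_e)=\frac{m-1}{2m}\sum_{i,j}\nu_iP_{ij}(u_i-u_j)^2\ge\frac\gamma2\sd(u)^2 .
\end{equation}
Let $\chi_e=1$ if $e$ has color sum $k$ under $\phi$, and $\chi_e=0$ otherwise. Put $h_i=(v_i/p_i)^{m/2}$. Then $\|h\|_\nu=1$ and $\EE[\chi_e\gm(h_e)^2]=\B v^m/\rho=1-\delta/\rho$. Hence
\begin{equation}\label{eq:h}
\EE\Delta(h_e)+\EE\big[(1-\chi_e)\gm(h_e)^2\big]=\delta/\rho .
\end{equation}

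\begin{lemma}\label{rigid}
Suppose $\delta\le\gamma\rho/400$. If $x\in K$, $N(x)$ is real and positive, and $\re F(x)\ge0$, then $N(x)>2/3$.
\end{lemma}

\begin{proof}
Scale $\A$ so that $\rho=1$. Write $(x_i/p_i)^{m/2}=z_i=h_i+\ii\eta_i$. With $\theta$ as in Lemma \ref{onK}, put $s=\sin\theta$, so that $\eta=|z|s$. We have
\[
N(x)=1-\|\eta\|_\nu^2+2\ii\,\nu(h\eta).
\]
So $\eta$ is orthogonal to $h$ in $L^2(\nu)$, and $\|\eta\|_\nu<1$. We must show that $\|\eta\|_\nu^2<1/3$.

Lemma \ref{onK} gives
\begin{equation}\label{eq:UV}
\EE\Delta(|z|_e)=U\le2\delta,\qquad \EE\big[\chi_e\gm(h_e)^2\var(\theta_e)\big]=V\le\delta .
\end{equation}
For an index $i$ of $e$ write
\[
h_is_i-\gm(h_e)\av(s_e)=\big(h_i-\gm(h_e)\big)s_i+\gm(h_e)\big(s_i-\av(s_e)\big).
\]
By \eqref{eq:amgm} this yields
\[
\var((hs)_e)\le2\Delta(h_e)+2\gm(h_e)^2\var(s_e).
\]
Now $\var(s_e)\le\min\{1,\var(\theta_e)\}$. So \eqref{eq:h} and \eqref{eq:UV} give $\EE\var((hs)_e)\le4\delta$. Put $\varepsilon=(2\delta/\gamma)^{1/2}$, so that $\varepsilon^2\le1/200$. From \eqref{eq:amgm} and \eqref{eq:poin} we obtain
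\[
\sd(h)\le\varepsilon,\qquad \sd(|z|)\le\sqrt2\,\varepsilon,\qquad \sd(hs)\le2\varepsilon .
\]

Let $c=\nu(|z|)/\nu(h)$ and $c'=\nu(hs)/\nu(h)$. Since $\nu(h)^2\ge1-\varepsilon^2$ and $\nu(|z|)^2\le2$, we have $c\le3/2$. Clearly $|c'|\le1$. The vectors $|z|-ch$ and $hs-c'h$ have mean zero, so each has $L^2$ norm at most $3\varepsilon$. By orthogonality,
\[
\|\eta\|_\nu\le\|\eta-cc'h\|_\nu\le\big\|(|z|-ch)s\big\|_\nu+c\,\|hs-c'h\|_\nu\le\tfrac{15}2\varepsilon .
\]
Thus $\|\eta\|_\nu^2\le9/32<1/3$.
\end{proof}

\begin{theorem}\label{gap}
Let $\A$ be a symmetric weakly irreducible nonnegative tensor of order $m$ and dimension at least $2$, and let $\ell\ge2$ divide $m$. If $\delta_\ell(\A)\le\gamma\rho/400$, then
\[
\kappa_m\,\delta_\ell(\A)\le\dist_\ell(\A)\le\frac{3m}2\,\delta_\ell(\A).
\]
Without this assumption, $\dist_\ell(\A)\le\max\{3m/2,\ 800/\gamma\}\,\delta_\ell(\A)$.
\end{theorem}

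\begin{proof}
The second assertion follows from the first, as $\dist_\ell\le2\rho$. For the first we may assume $\delta>0$, by Theorem \ref{main}. By \eqref{eq:gauge} and \eqref{eq:sector}, it suffices to find an eigenvalue of $\F$ with real part at most $3\delta$. Suppose there is none. Then for $\re\mu\le3\delta$ the form $g_\mu=F-\mu N$ has no nonzero critical point.

Let $\xi\in\Gamma$ satisfy $\re F(\xi)\le3\delta$, and put $\tau(\xi)=3\delta-\re F(\xi)$. For $0\le t\le\tau(\xi)$ let $\mu(t)=F(\xi)+t$, and solve
\[
\dot x=N(x)\,\frac{\overline{\nabla g_{\mu(t)}(x)}}{|\nabla g_{\mu(t)}(x)|_2^2},\qquad x(0)=\xi ,
\]
where $\nabla$ denotes the vector of complex partial derivatives. The right side is smooth for $x\ne0$. By homogeneity and compactness there is a constant $C$ with $|\dot x|_2\le C|x|_2$ and $|\frac d{dt}N(x)|\le C|N(x)|$. So the solution exists on the whole interval, depends continuously on $\xi$, and has $N(x(t))\neq0$. Moreover
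\[
\frac d{dt}\,g_{\mu(t)}(x(t))=N(x(t))-N(x(t))=0 .
\]
As $g_{\mu(0)}(\xi)=0$, it follows that $F(x(t))=\mu(t)N(x(t))$.

Let $\tilde x(t)$ be $x(t)$ divided by the continuous $m$-th root of $N(x(t))$ which equals $1$ at $t=0$. For $0\le s\le1$ put $H(\xi,s)=\tilde x(s\tau(\xi))$. For $\xi\in\Gamma$ with $\re F(\xi)\ge3\delta$ put $H(\xi,s)=\xi$. The two definitions agree on the overlap, so $H$ is continuous. It takes values in $\{N=1\}$, which is disjoint from $Z$, and $\re F(H(\xi,1))\ge3\delta$ for all $\xi$.

By Lemma \ref{link} there is $x\in K$ such that $N(x)$ is real and positive and $\re F(x)\ge3\delta N(x)$. Lemma \ref{rigid} then gives $\re F(x)>2\delta$. This contradicts Lemma \ref{onK}.
\end{proof}

Finally we turn to hypergraphs. Let $G$ be a connected $m$-uniform hypergraph with at least one edge, and let $e$ and $\nu$ be as above. Define the \emph{colorability ratio}
\[
\beta_\ell(G)=\min_{S,\,\phi'}\left(1-\frac{\Pr(e\in S^m\text{ and $e$ has color sum $m/\ell$ under }\phi')}{\sum_{i\in S}\nu_i}\right),
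\]
where $S$ runs over the nonempty vertex sets and $\phi'$ over the colorings. If $G$ is $d$-regular, the fraction is $m/(d|S|)$ times the number of edges inside $S$ with color sum $m/\ell$. For regular graphs, $\beta_2$ is Trevisan's bipartiteness ratio. The proof below combines Theorem \ref{main} with the threshold argument of \cite{Tr} and the path argument of \cite{AS}.

\begin{coro}\label{hyper}
Let $G$ be a connected $m$-uniform hypergraph on $n$ vertices with at least one edge, and let $\ell\ge2$ divide $m$.
\begin{enumerate}
\item We have
\[
\frac{\kappa_m}{9m}\,\beta_\ell(G)^2\le\frac{\sigma_\ell(G)}{\rho(G)}\le2\beta_\ell(G).
\]
In particular, every eigenvalue $\lambda$ satisfies $|\lambda/\rho(G)-\zeta|\ge\kappa_m\beta_\ell(G)^2/(9m)$.
\item If $G$ is $d$-regular, has diameter $D$ and is not $(m,\ell)$-colorable, then every eigenvalue $\lambda$ satisfies
\[
|\lambda-d\zeta|\ge\frac{\kappa_m}{2n(D+1)} .
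\]
\end{enumerate}
\end{coro}

\begin{proof}
(1) Put $\beta=\beta_\ell(G)$ and $\delta'=\delta/\rho$. Using the restriction of $p$ to $S$ in Theorem \ref{PF}(1) gives $\delta'\le\beta$.

Conversely, apply the definition of $\beta$ to $\phi$ and the sets $\{i:h_i^2>t\}$, and integrate over $t>0$. This gives $\EE[\chi_e(\min h_e)^2]\le1-\beta$. By \eqref{eq:amgm},
\[
\gm(h_e)^2-(\min h_e)^2\le2\gm(h_e)\sqrt{m\Delta(h_e)} .
\]
Recall that $\EE[\chi_e\gm(h_e)^2]=1-\delta'$. So the Cauchy--Schwarz inequality and \eqref{eq:h} give $\beta\le\delta'+2\sqrt{m\delta'}\le3\sqrt{m\delta'}$. Now apply Theorem \ref{main}.

(2) Here $\rho=d$, $\nu$ is uniform, and $G$ has $dn/m$ edges. For an edge $e$ put $\epsilon_e=\av(h_e^2)-\chi_e\gm(h_e)^2$. Then \eqref{eq:h} reads $\delta=\frac mn\sum_{e\in E(G)}\epsilon_e$. For $i,j\in e$ we have $(h_i-h_j)^2\le2m\epsilon_e$, and if $\chi_e=0$ then $h_i^2\le m\epsilon_e$.

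Some vertex has $h_i\ge1$, and some edge has $\chi_e=0$. Take a shortest path from this vertex to a vertex of such an edge, and append that edge. We obtain at most $D+1$ distinct edges with $\sum\sqrt{2m\epsilon_e}\ge1$. By the Cauchy--Schwarz inequality, $\delta\ge1/(2n(D+1))$. Theorem \ref{main} completes the proof.
\end{proof}

\section{Conclusions}

Colorings by $\ZZ_m$ account for all eigenvalues of a symmetric tensor, and not only for those on the spectral circle. For nonnegative tensors this turns the equivalence between spectral $\ell$-symmetry and $(m,\ell)$-colorability into the inequality \eqref{eq:main}, whose constants do not depend on the dimension.

Two questions remain. The first is the best upper constant in \eqref{eq:main} for odd $\ell$. The second is whether $\dist_\ell(\A)\le C_m\delta_\ell(\A)$ holds for all symmetric nonnegative tensors, with $C_m$ depending only on $m$. We have proved this when $\ell=2$ and $m\equiv2\pmod4$, and for weakly irreducible tensors with $\delta_\ell(\A)\le\gamma\rho(\A)/400$. In the remaining cases our constant depends on $n$ or on $\gamma$.

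\end{document}
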